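\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amsfonts}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\AT}{\mathrm{AT}}

\title{The Alon--Tarsi number of graphs\\ with logarithmic edge-width}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that a graph embedded in a surface of Euler genus $g$ has Alon--Tarsi number at most five, and so is $5$-paintable, as soon as its edge-width is $\Omega(\log g)$. This order of growth is optimal. Once the edge-width exceeds an absolute constant, both properties are decided by a subgraph with $O(g)$ vertices. The main tool is a linear bound for irreducible graphs in a disc, proved by reductions that depend only on the sizes of the lists.
\end{abstract}

Zhu~\cite{Zhu} strengthened Thomassen's $5$-choosability theorem~\cite{Tho} by showing that planar graphs have Alon--Tarsi number at most five. We determine, up to a constant factor, how locally planar a graph on a surface has to be for the same conclusion to hold. The \emph{edge-width} of an embedded graph is the length of its shortest non-contractible cycle, and is infinite if there is no such cycle.

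\begin{theorem}\label{thm-main}
There is a constant $c$ such that every graph embedded in a surface of Euler genus $g\ge1$ with edge-width at least $c\log(g+1)$ has Alon--Tarsi number at most five. In particular, it is $5$-paintable.
\end{theorem}

All graphs are finite and simple. The \emph{graph polynomial} of $G$ is $P_G=\prod_{uv\in E(G)}(x_u-x_v)$, defined up to sign. The \emph{Alon--Tarsi number} $\AT(G)$ is the least $k$ such that $P_G$ has a monomial with nonzero coefficient and all exponents less than $k$. It is an upper bound on the choice number~\cite{AT}.

Paintability is the online form of choosability. In each round, Lister presents a nonempty set of uncolored vertices and Painter colors an independent subset of it. The graph is \emph{$\ell$-paintable} if Painter can color every vertex $v$ by the time it has been presented $\ell(v)$ times. Schauz~\cite{Sch} proved that this holds whenever $P_G$ has a monomial with nonzero coefficient in which each $x_v$ has exponent less than $\ell(v)$.

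For ordinary list coloring, DeVos, Kawarabayashi and Mohar~\cite{DKM} showed that on each surface some edge-width forces $5$-choosability. Postle and Thomas~\cite{PT} reduced the requirement to $O(\log g)$, and Postle and Smith-Roberge~\cite{PS} extended this to correspondence coloring. Less was known in the online and algebraic settings. Han and Zhu~\cite{HZ} proved that some edge-width forces $5$-paintability. Han, Wang, Wu, Zhou and Zhu~\cite{HWWZZ} did the same for weak $4$-degeneracy, which implies $\AT\le5$ by~\cite{ZZZ}. As far as we know, the bounds obtained in this way are exponential in $g$.

The logarithmic bound of Postle and Thomas rests on the following theorem.

\begin{theorem}[Postle and Thomas~\cite{PTdisc}]\label{thm-pt}
Let $G$ be a plane graph with outer cycle $K$ and lists of size five. Then $G$ has a subgraph $H\supseteq K$ with at most $19|V(K)|$ vertices such that every list coloring of $K$ that extends to $H$ also extends to $G$.
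\end{theorem}

Its proof fixes a coloring of $K$ that does not extend and examines the colors left in the lists. For the graph polynomial there are no lists to examine, and in the painting game they are not known in advance.

We get around this with a potential argument that uses one move from the approach of Dvo\v{r}\'ak, Lidick\'y and Mohar~\cite{DLM} to graphs with distant crossings. They made Thomassen's induction robust in two ways. First, they color outer vertices outright, and protect a vertex with a short list by giving its neighbor a color from outside that list. Second, they rank the irregularities, so that a reduction only trades an irregularity for a cheaper one. The first device needs nothing but the sizes of the two lists. We keep it, and combine it with a numerical potential in the manner of Kostochka and Yancey~\cite{KY}, which loosely resembles the second. The result is Theorem~\ref{thm-gen} below. It yields an analogue of Theorem~\ref{thm-pt}, and through it the following statement.

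\begin{theorem}\label{thm-core}
There are absolute constants $w$ and $C$ with the following property. Every graph $G$ embedded in a surface of Euler genus $g$ with edge-width at least $w$ has an induced subgraph $H$ with at most $Cg$ vertices such that $\AT(G)\le5$ if and only if $\AT(H)\le5$, and $G$ is $5$-paintable if and only if $H$ is.
\end{theorem}

Thus on each surface, either property has only finitely many minimal obstructions of edge-width at least $w$. Another consequence needs no assumption on edge-width. Its list version is due to Kawarabayashi and Thomassen~\cite{KT}.

\begin{theorem}\label{thm-del}
Every graph $G$ embedded in a surface of Euler genus $g$ has a set $S$ of $O(g)$ vertices such that $\AT(G-S)\le5$.
\end{theorem}

Theorem~\ref{thm-main} is tight up to the value of $c$. Indeed, there are $n$-vertex graphs of chromatic number at least six and girth $\Omega(\log n)$~\cite{Erd}, and they embed in surfaces of Euler genus at most $n^2$. Disjoint copies of $K_6$ show that Theorem~\ref{thm-del} is tight as well.

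We leave two questions open. For list coloring, Theorem~\ref{thm-core} holds without the edge-width assumption~\cite{PT}, and we do not know whether the assumption can be dropped here. Also, Dvo\v{r}\'ak and Smith-Roberge~\cite{DS} ask which extensions of Thomassen's theorem can be recast in terms of weak degeneracy. Our certificates are of a somewhat more permissive kind, and we do not prove Theorem~\ref{thm-main} for weak degeneracy.

Section~\ref{sec-planar} introduces these certificates and treats planar graphs. Section~\ref{sec-surf} collects facts about embeddings. In Section~\ref{sec-short} we state the theorem used in the induction and derive the results above from it. Its proof is in Section~\ref{sec-proof}.

\section{Planar graphs}\label{sec-planar}

A \emph{schedule} for a graph $G$ is an ordering of its edges together with a direction for each edge. Every vertex starts with \emph{load} $1$, and the edges are processed in order. When an edge directed from $u$ to $v$ is processed, the load of $u$ increases by the current load of $v$; we say that $u$ \emph{pays for} $v$. Given $\ell:V(G)\to\mathbb Z$, the graph is \emph{$\ell$-schedulable} if it has a schedule in which the final load of every vertex $v$ is at most $\ell(v)$.

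Read backwards, a schedule is a list coloring algorithm: each edge is made harmless by deleting the current list of its head from the list of its tail. Schedules are a form of the arc-weighted acyclic orientations of Zhou, Zhu and Zhu~\cite{ZZZ}. Lemmas~\ref{lem-poly} and~\ref{lem-thom} are essentially known from that work, and we include proofs for completeness.

\begin{lemma}\label{lem-poly}
If $G$ is $\ell$-schedulable, then $P_G$ has a monomial with nonzero coefficient in which each $x_v$ has exponent less than $\ell(v)$.
\end{lemma}
\begin{proof}
We prove this with the final loads in place of $\ell$, by induction on the number of edges. The edgeless case is trivial. Let the last edge be directed from $u$ to $v$, and let $\lambda$ denote the loads just before it is processed. By induction, $P_{G-uv}$ has a monomial $x^\alpha$ with nonzero coefficient such that $\alpha(z)<\lambda(z)$ for all $z$.

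Among the monomials of $P_{G-uv}$ with nonzero coefficient that agree with $x^\alpha$ outside $\{u,v\}$, choose $x^\sigma$ with $\sigma(v)$ minimum. Then $x^\sigma x_u$ has nonzero coefficient in $(x_u-x_v)P_{G-uv}$. We have $\sigma(v)\le\alpha(v)<\lambda(v)$. Since $P_{G-uv}$ is homogeneous, we also have $\sigma(u)+1\le\alpha(u)+\alpha(v)+1<\lambda(u)+\lambda(v)$.
\end{proof}

For $X\subseteq V(G)$ and $v\notin X$, let $\ell_X(v)=\ell(v)-|N(v)\cap X|$.

\begin{lemma}\label{lem-ops}
In each of the following cases, $G$ is $\ell$-schedulable.
\begin{itemize}
\item[\rm(a)] For some $X\subseteq V(G)$, the graph $G[X]$ is $\ell$-schedulable and $G-X$ is $\ell_X$-schedulable.
\item[\rm(b)] For some vertex $v$ with $\deg(v)<\ell(v)$, the graph $G-v$ is $\ell$-schedulable.
\item[\rm(c)] For some edge $xy$ with $\ell(x)>\ell(y)$, the graph $G-x$ is $\ell'$-schedulable, where $\ell'(y)=\ell(y)$ and $\ell'=\ell_{\{x\}}$ elsewhere.
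\end{itemize}
\end{lemma}
\begin{proof}
For (a), run the schedule of $G-X$. Next let each vertex of $G-X$ pay for its neighbors in $X$, which still have load $1$. Then run the schedule of $G[X]$. Part (b) is the case $X=V(G)\setminus\{v\}$. For (c), run the schedule of $G-x$, let the neighbors of $x$ other than $y$ pay for $x$, and finally let $x$ pay for $y$.
\end{proof}

Part (c) is the protecting move of~\cite{DLM}, in which $x$ takes a color outside the list of $y$. In this abstract form it is the DeleteSave operation of Bernshteyn and Lee~\cite{BL}. Bernshteyn, Lee and Smith-Roberge~\cite{BLS} showed that the planar argument of~\cite{DLM} can be carried out with it.

Thomassen's proof also produces a schedule.

\begin{lemma}\label{lem-thom}
Let $G$ be a plane graph, and let $P$ be empty, a single vertex of the outer face, or the two ends of an edge of the outer face. Suppose that $\ell(v)\ge3$ for every outer vertex $v\notin P$ and $\ell(v)\ge5$ for every inner vertex $v$. Then $G-P$ is $\ell_P$-schedulable.
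\end{lemma}
\begin{proof}
We use induction on $|V(G)|+|V(G)\setminus P|$. We may assume that $G$ is connected and $P\ne V(G)$. If $|P|<2$, we add a suitable outer vertex to $P$ and apply Lemma~\ref{lem-ops}(a). So let $P=\{x,y\}$.

Suppose that $G$ has a cut-vertex, or that its outer cycle has a chord. Split $G$ there into $G_1$ and $G_2$ with $P\subseteq V(G_1)$. Apply induction to $G_1$ with $P$ and to $G_2$ with $V(G_1\cap G_2)$, and combine the schedules by Lemma~\ref{lem-ops}(a).

Otherwise the outer face is bounded by an induced cycle. Let $y,x,v,z$ be consecutive on it, where possibly $z=y$. Decrease $\ell$ by two on the inner neighbors of $v$, and apply induction to $G-v$ and $P$. To schedule $G-P$, first let $v$ pay for $z$ if $z\ne y$. Then run the schedule of $G-v-P$. Finally let the inner neighbors of $v$ pay for $v$, at a cost of at most two each. The load of $v$ is $2$ if $z\ne y$ and $1$ if $z=y$, so it is at most $\ell_P(v)$.
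\end{proof}

A nonempty set $W\subseteq V(G)$ is \emph{reducible} if $G[W]$ is schedulable for the function $v\mapsto5-|N(v)\setminus W|$. A graph with no reducible set is \emph{irreducible}. This parallels the deletable subgraphs used by Postle~\cite{Pos} for list coloring.

\begin{lemma}\label{lem-red}
Let $W$ be reducible in $G$. If $G-W$ is $5$-schedulable, has Alon--Tarsi number at most five, or is $5$-paintable, then $G$ has the same property.
\end{lemma}
\begin{proof}
The first claim is Lemma~\ref{lem-ops}(a). For the second, consider the terms of $P_G$ of least total degree in the variables outside $W$. They form the polynomial
\[
\pm P_{G-W}\cdot P_{G[W]}\cdot\prod_{v\in W}x_v^{|N(v)\setminus W|},
\]
and the claim follows from Lemma~\ref{lem-poly}.

For the third, $G[W]$ is paintable for the function $5-|N(v)\setminus W|$ by Lemma~\ref{lem-poly} and Schauz's theorem. In each round, Painter first answers in $G-W$. She then treats as presented in $G[W]$ those presented vertices of $W$ that have no neighbor colored in this round. A vertex $v\in W$ is withheld at most $|N(v)\setminus W|$ times, so it is colored by its fifth presentation.
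\end{proof}

\section{Embeddings in surfaces}\label{sec-surf}

Let $G$ be a graph with $n$ vertices embedded in a surface of Euler genus $g\ge1$. By Euler's formula, $G$ has at most $3n+3g$ edges. We call a nonempty set $X\subseteq V(G)$ \emph{connected} if $G[X]$ is connected.

Suppose that $X$ is connected and all cycles of $G[X]$ are contractible. A regular neighborhood of $G[X]$ is then a sphere with holes whose boundary curves are contractible. As the surface is not the sphere, one of these curves bounds a disc containing $G[X]$. We view $G[X]$ as a plane graph in this disc. The \emph{hull} $X^+$ consists of $X$ and the vertices of $G$ drawn in inner faces of $G[X]$. Equivalently, we add the vertices lying in discs bounded by cycles of $G[X]$.

The graph $G[X^+]$ is plane. Every edge leaving $X^+$ starts at a vertex of $X$ on its outer face. If $X\subseteq Y$ and both hulls are defined, then $X^+\subseteq Y^+$.

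Suppose instead that $X$ and $Y$ are disjoint and no edge joins them. If one of them lies in an inner face of the other, their hulls are nested. Otherwise the hulls are disjoint and no edge joins them.

We use two separator theorems. Djidjev and Venkatesan~\cite{DV} proved that $G$ can be made planar by deleting at most $c_0\sqrt{gn}$ vertices, where $c_0$ is an absolute constant. Lipton and Tarjan~\cite{LT} proved that for every $\eta>0$ there is $r$ such that every planar graph on at most $n$ vertices has a set of at most $\eta n$ vertices whose deletion leaves components with at most $r$ vertices.

\section{Short lists on one face}\label{sec-short}

A \emph{canvas} is a pair $(G,\ell)$, where $G$ is a plane graph, $\ell$ is an integer function with $\ell\le5$, and every vertex with $\ell(v)<5$ is on the outer face. If each component of $G[Z]$ contains an outer vertex, then $(G-Z,\ell_Z)$ is again a canvas.

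Write $e(X)$ for the number of edges inside $X$, and $e(X,Y)$ for the number of edges between disjoint sets $X$ and $Y$. The \emph{potential} of $X\subseteq V(G)$ is
\[
\rho(X)=\sum_{v\in X}\bigl(\ell(v)-2+\beta(v)\bigr)-e(X),
\qquad\text{where}\quad \beta(v)=\frac{16-3\ell(v)}{300}.
\]
Note that $\beta(v)\ge1/300$, and that $\beta(v)\le1/30$ when $\ell(v)\ge2$. Let $\rho_Z$ denote the potential with respect to $\ell_Z$. For disjoint sets $Y$ and $Z$,
\begin{equation}\label{eq-pot}
\rho_Z(Y)=\rho(Y\cup Z)-\rho(Z)+\frac{e(Y,Z)}{100}.
\end{equation}
A planar graph on a nonempty set $X$ has fewer than $3|X|$ edges. Hence
\begin{equation}\label{eq-outer}
\text{every nonempty set $X$ with $\rho(X)\le0$ contains an outer vertex.}
\end{equation}
A canvas is \emph{valid} if $\rho(X)\ge-1$ for every connected set $X$.

\begin{theorem}\label{thm-gen}
If $(G,\ell)$ is a valid canvas, then $G$ is $\ell$-schedulable.
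\end{theorem}

The term $\beta$ has two roles. Its constant part lets a large set have slightly more than three edges per vertex, and this is the source of the linear bounds. The part that depends on $\ell$ rewards a reduction for every color it takes from a surviving vertex. Small corrections of this kind, and the idea of peeling off vertices with two available colors, come from the proof of Theorem~\ref{thm-pt}.

The proof of Theorem~\ref{thm-gen} runs as follows. In a minimal counterexample, we peel off the vertices with two available colors, and repeat. If this stops within two rounds, Lemma~\ref{lem-thom} applies. If it reaches a third round, then Lemma~\ref{lem-ops}(c) can be used at a place where the potential does not drop.

We first derive the results of the introduction. Call a set $D$ of vertices of an arbitrary graph $G$ \emph{flat} if $G[D]$ has a plane drawing in which all vertices with a neighbor outside $D$ are on the outer face. Hulls are flat.

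\begin{lemma}\label{lem-flat}
Every flat set $D$ has a subset $Z$ such that $D\setminus Z$ is empty or reducible, and
\[
e(Z)+e(Z,V(G)\setminus D)\ge\bigl(3+\tfrac1{300}\bigr)|Z|.
\]
In particular, if $G$ is irreducible, then at least $(3+\frac1{300})|D|$ edges have an end in $D$.
\end{lemma}
\begin{proof}
Let $\ell(v)=5-|N(v)\setminus D|$, so that $(G[D],\ell)$ is a canvas. Choose a possibly empty set $Z\subseteq D$ minimizing $\rho(Z)$. The inequality follows from $\rho(Z)\le0$ and $\beta\ge1/300$.

Every component of $G[Z]$ has potential at most $0$, since otherwise we could drop it. By (\ref{eq-outer}), $(G[D]-Z,\ell_Z)$ is a canvas. By (\ref{eq-pot}) and the choice of $Z$, all its sets have nonnegative potential. Theorem~\ref{thm-gen} shows that $D\setminus Z$ is reducible unless it is empty.
\end{proof}

This contains the promised analogue of Theorem~\ref{thm-pt}. Let $D$ be the set of inner vertices of a plane graph with outer cycle $K$. Euler's formula gives $e(Z)+e(Z,V(K))\le3|Z|+|V(K)|-3$. So after at most $300(|V(K)|-3)$ inner vertices are set aside, the rest of the interior is empty or reducible.

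\begin{lemma}\label{lem-size}
There are absolute constants $w$ and $C$ such that every irreducible graph $H$ embedded in a surface of Euler genus $g$ with edge-width at least $w$ has at most $Cg$ vertices.
\end{lemma}
\begin{proof}
If $g=0$, then $H$ is empty by Lemma~\ref{lem-thom}. Let $g\ge1$, $n=|V(H)|$ and $\varepsilon=1/300$. Apply the separator theorems with $\eta=\varepsilon/8$, and let $w=r+1$. We obtain a set $S$ with $|S|\le\varepsilon n/8+c_0\sqrt{gn}$ such that every component of $H-S$ has fewer than $w$ vertices.

All cycles in these components are contractible, so the components have hulls. The maximal hulls $D_1,\dots,D_k$ are pairwise disjoint, no edge joins two of them, and they cover $V(H)\setminus S$. Lemma~\ref{lem-flat} applied to each of them gives
\[
3n+3g\ge|E(H)|\ge(3+\varepsilon)\sum_{i=1}^k|D_i|\ge(3+\varepsilon)n-4|S|.
\]
Therefore $\varepsilon n/2\le3g+4c_0\sqrt{gn}$, and so $n=O(g)$.
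\end{proof}

Given a graph $G$, repeatedly delete a set that is reducible in the current graph, until an irreducible graph remains. We call this possibly empty graph a \emph{core} of $G$. Its edge-width is at least that of $G$.

\begin{proof}[Proof of Theorem~\ref{thm-core}]
Let $H$ be a core of $G$. Both properties pass to subgraphs, so the theorem follows from Lemmas~\ref{lem-red} and~\ref{lem-size}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
Let $H$ be a core of the graph. By Lemma~\ref{lem-red}, it suffices to show that $H$ is empty. Suppose not. Choose $c$ so large that the edge-width is at least $w$ and exceeds $2t+1$, for some integer $t$ with $(1+\frac1{900})^t>Cg$.

Fix a vertex of $H$, and let $B_s$ be the ball of radius $s$ around it in $H$. For $s\le t$, the fundamental cycles of a breadth-first search tree of $H[B_s]$ have length at most $2t+1$. They are contractible, and hence so are all cycles of $H[B_s]$. Thus the hull $B_s^+$ is defined.

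For $s<t$, every edge with an end in $B_s^+$ belongs to the planar graph $H[B_{s+1}^+]$. By Lemma~\ref{lem-flat},
\[
\bigl(3+\tfrac1{300}\bigr)|B_s^+|\le3|B_{s+1}^+|.
\]
It follows that $|V(H)|\ge(1+\frac1{900})^t>Cg$, contrary to Lemma~\ref{lem-size}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-del}]
Planar graphs need no deletions, by Lemmas~\ref{lem-poly} and~\ref{lem-thom}. Let $C'=\max(C,w)$. We show by induction on $g\ge1$ that $(2g-1)C'$ deletions suffice.

If the edge-width is at least $w$, delete a core, which has at most $Cg$ vertices. The sets removed in forming the core remain reducible, in the same order. So what is left is $5$-schedulable by Lemma~\ref{lem-red}, and Lemma~\ref{lem-poly} applies.

Otherwise, delete the vertices of a non-contractible cycle of length less than $w$. Cut the surface along this cycle and cap the holes with discs. The rest of the graph is now embedded either in one surface of smaller Euler genus, or in two surfaces whose Euler genera are positive and sum to $g$. In both cases the bound follows by induction.
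\end{proof}

\section{The proof of Theorem~\ref{thm-gen}}\label{sec-proof}

Suppose that the theorem is false. Throughout this section, $(G,\ell)$ is a valid canvas that is not schedulable and has as few vertices as possible. Let $V=V(G)$. Validity applied to single vertices gives $\ell\ge1$. Every induced subgraph of $G$ forms a valid canvas with $\ell$, so the proper ones are $\ell$-schedulable.

\begin{lemma}\label{lem-basic}
The following statements hold.
\begin{itemize}
\item[\rm(a)] $\deg(v)\ge\ell(v)$ for every vertex $v$.
\item[\rm(b)] $\rho(Z)>0$ for every connected set $Z\ne V$.
\item[\rm(c)] $\ell(v)\ge2$ for every vertex $v$.
\end{itemize}
\end{lemma}
\begin{proof}
Part (a) follows from Lemma~\ref{lem-ops}(b). In particular, $|V|\ge2$.

For (b), suppose that $\rho(Z)\le0$. By (\ref{eq-outer}), $(G-Z,\ell_Z)$ is a canvas. Let $Y$ be a connected set in it. If no edge joins $Y$ to $Z$, then $\rho_Z(Y)=\rho(Y)\ge-1$. Otherwise $Y\cup Z$ is connected, and (\ref{eq-pot}) gives $\rho_Z(Y)\ge\rho(Y\cup Z)\ge-1$. So this canvas is valid, and it is schedulable by minimality. As $G[Z]$ is $\ell$-schedulable, Lemma~\ref{lem-ops}(a) gives a contradiction.

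Part (c) is (b) applied to $\{v\}$.
\end{proof}

We now define three rounds of peeling. Let $X_1$ be the set of vertices with $\ell(v)=2$. For $j\in\{2,3\}$, let $X_j$ consist of the vertices $v\notin X_1\cup\dots\cup X_{j-1}$ that have at least $\ell(v)-2$ neighbors in $X_1\cup\dots\cup X_{j-1}$. For each such $v$, choose exactly $\ell(v)-2$ of these neighbors and call them the \emph{parents} of $v$. Vertices of $X_1$ have no parents.

Let $A(v)$ consist of $v$, its parents, and their parents. This set is connected and contains the parents of each of its elements. Since a vertex has at most three parents, $|A(v)|\le13$.

\begin{lemma}\label{lem-parents}
Every edge of $G[X_1\cup X_2\cup X_3]$ joins a vertex to one of its parents.
\end{lemma}
\begin{proof}
Suppose that $uv$ is an edge of another kind, and let $Z=A(u)\cup A(v)$. The set $Z$ is connected and has at most $26$ vertices. Counting the edges to parents together with $uv$, we get $e(Z)\ge\sum_{z\in Z}(\ell(z)-2)+1$. Thus $\rho(Z)\le-1+26/30<0$, and $Z=V$ by Lemma~\ref{lem-basic}(b).

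Order $V$ so that parents precede their children. Every vertex $z$ has at least $\ell(z)-2$ earlier neighbors. By Lemma~\ref{lem-basic}(a), the last vertex has at least $\ell(z)$ of them, and the one before it has at least $\ell(z)-1$. Hence $\rho(V)\le-3+26/30<-1$, contrary to validity.
\end{proof}

In particular, the parents of a vertex are all of its neighbors from earlier rounds. For $j\in\{2,3\}$, every vertex of $X_j$ has a parent in $X_{j-1}$, since otherwise it would have been peeled earlier.

\begin{lemma}\label{lem-third}
The set $X_3$ is nonempty.
\end{lemma}
\begin{proof}
Suppose that $X_3$ is empty, and let $Z=X_1\cup X_2$. Then $\ell_Z\ge3$ on $G-Z$. Every component of $G[Z]$ meets $X_1$, so $(G-Z,\ell_Z)$ is a canvas. It is schedulable by Lemma~\ref{lem-thom}. As $G[Z]$ is also schedulable, by Lemma~\ref{lem-parents} and repeated use of Lemma~\ref{lem-ops}(b), Lemma~\ref{lem-ops}(a) gives a contradiction.
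\end{proof}

Next we describe the reduction. We fix the following notation ($\dagger$).
\begin{itemize}
\item $x\in X_j$ for some $j\in\{2,3\}$, and $y\in X_{j-1}$ is a parent of $x$.
\item $A=A(x)$ and $Z=A\setminus\{y\}$.
\item $\ell'$ is defined on $G-Z$ by $\ell'(y)=2$ and $\ell'=\ell_Z$ elsewhere, and $\rho'$ is the corresponding potential.
\end{itemize}
By Lemma~\ref{lem-parents}, the neighbors of $y$ in $A$ are exactly $x$ and the $\ell(y)-2$ parents of $y$. Therefore $\ell'(y)=\ell_Z(y)+1$, and
\begin{equation}\label{eq-count}
e(A)=\sum_{z\in A}(\ell(z)-2),\qquad e(Z)=\sum_{z\in Z}(\ell(z)-2)-1.
\end{equation}

\begin{lemma}\label{lem-reduce}
With the notation {\rm($\dagger$)}, $(G-Z,\ell')$ is a canvas and is not schedulable.
\end{lemma}
\begin{proof}
Let $Z_0=A\setminus\{x,y\}$. This set contains the parents of each of its elements, so every component of $G[Z_0]$ meets $X_1$. The vertex $x$ either has a parent in $Z_0$ or satisfies $\ell(x)=3$. Hence every component of $G[Z]$ contains an outer vertex. Since $y$ is adjacent to $x\in Z$, it follows that $(G-Z,\ell')$ is a canvas.

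Suppose that it is schedulable. We have $\ell_{Z_0}(x)=3$ and $\ell_{Z_0}(y)=2$, so $G-Z_0$ is $\ell_{Z_0}$-schedulable by Lemma~\ref{lem-ops}(c). As $G[Z_0]$ is $\ell$-schedulable, Lemma~\ref{lem-ops}(a) gives a contradiction.
\end{proof}

Only one set can prevent this smaller canvas from being valid.

\begin{lemma}\label{lem-valid}
With the notation {\rm($\dagger$)}, every connected set $Y\subsetneq V\setminus Z$ satisfies $\rho'(Y)\ge-1$. Moreover,
\begin{equation}\label{eq-whole}
\rho'(V\setminus Z)=\rho(V)+\frac1{300}\Bigl(3+\sum_{z\in Z}\bigl(3\deg(z)-3\ell(z)-4\bigr)\Bigr).
\end{equation}
\end{lemma}
\begin{proof}
Suppose first that $y\notin Y$. If no edge joins $Y$ to $A$, then $\rho'(Y)=\rho(Y)\ge-1$. So assume that $Y\cup A$ is connected. By (\ref{eq-count}), $\rho(A)=\sum_{z\in A}\beta(z)\le13/30$. Using (\ref{eq-pot}), we get
\[
\rho'(Y)=\rho_A(Y)+\tfrac{99}{100}\,e(Y,\{y\})\ge\rho(Y\cup A)-\tfrac{13}{30}+e(Y,\{y\}).
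\]
If $Y\cup A\ne V$, the right side exceeds $-1$ by Lemma~\ref{lem-basic}(b). If $Y\cup A=V$, then $e(Y,\{y\})\ge1$, because $y$ has degree at least $\ell(y)$ and only $\ell(y)-1$ neighbors in $A$. Since $\rho(V)\ge-1$, the right side again exceeds $-1$.

Now let $Y$ be any subset of $V\setminus Z$ containing $y$. By (\ref{eq-count}), $\rho(Z)=1+\sum_{z\in Z}\beta(z)$. Hence (\ref{eq-pot}) gives
\begin{equation}\label{eq-withy}
\rho'(Y)=\rho_Z(Y)+\tfrac{99}{100}=\rho(Y\cup Z)+\frac{e(Y,Z)-1}{100}-\sum_{z\in Z}\beta(z).
\end{equation}
If $Y$ is connected and $Y\ne V\setminus Z$, then $Y\cup Z=Y\cup A$ is a connected proper subset of $V$, and $e(Y,Z)\ge1$. So $\rho'(Y)>-12/30$ by Lemma~\ref{lem-basic}(b).

Finally, for $Y=V\setminus Z$, (\ref{eq-count}) gives
\[
e(Y,Z)-1=\sum_{z\in Z}\deg(z)-2e(Z)-1=1+\sum_{z\in Z}\bigl(\deg(z)-2\ell(z)+4\bigr).
\]
Substituting this into (\ref{eq-withy}) yields (\ref{eq-whole}).
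\end{proof}

\begin{lemma}\label{lem-deg}
With the notation {\rm($\dagger$)}, $\deg(y)\ge\ell(y)+1$.
\end{lemma}
\begin{proof}
Otherwise $\deg(y)=\ell(y)$, and $y$ has exactly one neighbor in $G-Z$. By Lemma~\ref{lem-valid}, the canvas $(G-Z-y,\ell')$ is valid, so it is schedulable by minimality. Since $\ell'(y)=2$, Lemma~\ref{lem-ops}(b) shows that $G-Z$ is $\ell'$-schedulable. This contradicts Lemma~\ref{lem-reduce}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-gen}]
By Lemma~\ref{lem-third}, there is a vertex in $X_3$. Let $x$ be a parent of it in $X_2$. Lemma~\ref{lem-deg}, applied to this vertex and $x$, shows that $\deg(x)\ge\ell(x)+1$. Applied to $x$ and each of its parents, it gives the same inequality for every parent of $x$.

Choose a parent $y$ of $x$ and use the notation ($\dagger$). The set $Z$ consists of $x$ and at most two of its parents. Thus the sum in (\ref{eq-whole}) has at most three terms, each at least $-1$, and so $\rho'(V\setminus Z)\ge\rho(V)$. If $V\setminus Z$ is connected, then so is $V$, and therefore $\rho'(V\setminus Z)\ge-1$.

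Together with Lemma~\ref{lem-valid}, this shows that $(G-Z,\ell')$ is a valid canvas. By Lemma~\ref{lem-reduce} it is not schedulable, which contradicts the minimality of $G$.
\end{proof}

\end{document}
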